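# A Church–Turing Dichotomy for Higher-Order Quantum Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

A classical machine with a coin can simulate any quantum program whose inputs and outputs are ordinary data. This says little about programs that receive and return functions, since the simulator cannot inspect its arguments and the functions it returns have no common memory. We determine at which types the simulation survives, for a quantum lambda calculus with recursion and lists. At the types we call *sequential*, which include all intuitionistic types, every quantum term is contextually equivalent to a classical probabilistic term. At every other type built from bits and natural numbers, some term using two qubits is separated from all classical terms by an absolute constant.

## 1 Introduction

It has been known since the work of Deutsch [5] that quantum computers compute no new functions on the natural numbers: a classical machine can keep track of the amplitudes. At higher types, agreement on numerical functions settles very little. Languages that are all Turing complete can define different functionals, and their comparison is a subject in its own right [10].

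The quantum lambda calculus [14, 15, 13] lets us make the comparison for quantum computing. Suppose that the type of a term does not mention qubits. Is there a classical probabilistic term that can replace it in every context? The difficulty is that the context takes part in the computation. It may call the functions it is given in any order, and from inside other calls, while the term holds entangled qubits.

Three lines of work bear on this question. The first is classical simulation, from quantum Turing machines [2] to the recent compiler of Yang and Shan [18]. These results concern whole programs or first-order interfaces. The second is denotational semantics, where full abstraction is now known for expressive calculi [3, 16]. It tells us when two given terms are equivalent, but not whether a term has a classical equivalent. The third is the programming of Bell experiments. That two functions of classical type can share an entangled pair goes back to Selinger and Valiron [15, 17], and Ding and Sabry [6] examine the assumptions of Bell's theorem in monadic programs. This gives particular types where simulation fails. To our knowledge, no general positive theorem or classification has been given.

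**Our contribution.** We define a syntactic class of *sequential* types and prove two results.

- At a sequential type, every quantum term can be compiled to a classical probabilistic term that no context, quantum or classical, distinguishes from it (Theorem 13). This covers intuitionistic types of every order.
- At a non-sequential type built from bits and natural numbers, there is a quantum term at contextual distance more than $3\cdot10^{-4}$ from every classical term (Theorem 17).

The compiler uses the state-passing translation [12], and its correctness proof uses boundaries between languages in the style of Matthews and Findler [11]. The point is that at a sequential type the quantum state splits into private registers, each with a single owner.

For the lower bound we must deal with classical terms that call their arguments many times. We grade a termination probability by the number of calls, as in quantitative semantics [13], and show that its linear part obeys a Bell inequality. Isolating such a coefficient with a biased coin is an idea of Ehrhard, Pagani and Tasson [7].

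**Outline.** Section 2 collects background. Section 3 gives the calculus and defines sequential types. Section 4 describes the compiler, and Section 5 proves it correct. Section 6 treats the non-sequential types.

## 2 Background

### 2.1 Qubits

The state of a finite set of qubits is a nonzero vector in a tensor power of $\mathbb C^2$, taken up to a scalar. A new qubit starts in state $|0\rangle$, and a gate is a unitary map on some of the qubits. Measuring a qubit in the state $\psi=|0\rangle\otimes\psi_0+|1\rangle\otimes\psi_1$ consumes it, gives $b$ with probability $\|\psi_b\|^2/\|\psi\|^2$, and leaves $\psi_b$.

If $\psi=\varphi\otimes\varphi'$, an operation on qubits of $\varphi$ acts on that factor alone, with probabilities depending only on $\varphi$.

We assume that gates have computable entries. They include the Hadamard gate $H$, the controlled-not, and $T=\mathrm{diag}(1,e^{i\pi/4})$.

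### 2.2 The CHSH experiment

For a family of numbers $r(a,b|x,y)$ indexed by four bits, let
$$\mathrm{val}(r)=\tfrac14\sum_{a\oplus b=xy}r(a,b|x,y).$$
The sum has eight terms.

**Lemma 1** ([1, 4]). *Let $\alpha(a|x),\beta(b|y)\ge0$ satisfy $\sum_a\alpha(a|x)\le1$ and $\sum_b\beta(b|y)\le1$. Then $\mathrm{val}(\alpha\beta)\le3/4$.*

*Proof.* By monotonicity and convexity we may assume that $a$ is a function of $x$ and $b$ a function of $y$. The four equations $a(x)\oplus b(y)=xy$ add up to $0=1$, so one fails. ∎

**Example 2.** Let $\mathrm{EPR}$ prepare qubits $q,q'$ in state $|00\rangle+|11\rangle$. Let $\mathrm{Alice}_x(q)$ apply $T^{2x}$, then $H$, and measure. Let $\mathrm{Bob}_y(q')$ do the same, using $T^7$ if $y=0$ and $T$ if $y=1$.

With $\theta=x\pi/2+(2y-1)\pi/4$, the outcomes $a,b$ have probability
$$p(a,b|x,y)=\tfrac14\bigl(1+(-1)^{a\oplus b}\cos\theta\bigr).$$
Since $\cos\theta=(-1)^{xy}/\sqrt2$, we get $\mathrm{val}(p)=\frac34+\frac{\sqrt2-1}{4}$.

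### 2.3 Comparing Markov chains

Our Markov chains are countable, and their *final* states have no successors. We write $\Pr(x)$ for the probability of reaching a final state from $x$.

**Lemma 3.** *Let $X,Y$ be Markov chains, and let $F:X\to Y$ send final states to final states. Suppose that for each non-final $x$ there is a prefix-free family of nonempty finite paths from $F(x)$ such that:*

- *each path is labelled by a successor $x'$ of $x$ and ends in $F(x')$;*
- *the paths labelled $x'$ have total probability equal to the transition probability $\kappa(x,x')$.*

*Then $\Pr(F(x))=\Pr(x)$ for all $x$.*

*Proof.* The paths have total probability one. Hence $g=\Pr\circ F$ satisfies $g(x)=\sum_{x'}\kappa(x,x')g(x')$ at non-final states, and $g=1$ at final states. As $\Pr$ is the least nonnegative solution of these equations, $g\ge\Pr$.

Let $g_n(x)$ be the probability of terminating from $F(x)$ within $n$ steps. For non-final $x$, the paths are nonempty, so $g_0(x)=0$ and $g_{n+1}(x)\le\sum_{x'}\kappa(x,x')g_n(x')$. By induction $g_n\le\Pr$, and so $g\le\Pr$. ∎

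## 3 The calculus and its classical types

We use the quantum lambda calculus of Pagani, Selinger and Valiron [13], written in fine-grain call-by-value style [9], with a primitive fair coin.

$$\begin{aligned}
A,B::={}&\mathsf{qubit}\mid 1\mid A\otimes B\mid A\oplus B\mid A^\ell\mid A\multimap B\mid {!}(A\multimap B)\\
V,W::={}&x\mid q\mid()\mid V\otimes W\mid\mathsf{inl}\,V\mid\mathsf{inr}\,V\mid\mathsf{nil}\mid V{::}W\mid\lambda x.P\mid\mathsf{rec}\,f\,x.P\\
P,Q::={}&\mathsf{ret}\,V\mid\mathsf{let}\ x=P\ \mathsf{in}\ Q\mid V\,W\mid\mathsf{match}\ V\ \mathsf{with}\ (p_i\Rightarrow P_i)_i\\
&\mid\mathsf{coin}\mid\mathsf{new}\mid U\,V\mid\mathsf{meas}\,V
\end{aligned}$$

These are the *types*, *values* and *computations*. Here $A^\ell$ is the type of lists, $q$ ranges over qubit names, and $U$ over gates. A match has one pattern for each constructor of a unit, tensor, sum or list type. We put $\mathsf{bit}=1\oplus1$ and $\mathsf{nat}=1^\ell$.

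Typing is linear. Variables of a $!$-type may be used freely. All other variables, and all qubit names, are used exactly once, with the branches of a match using the same ones. The value $\lambda x.P$ has a *linear* arrow type $A\multimap B$. The value $\mathsf{rec}\,f\,x.P$ has a *duplicable* arrow type $!(A\multimap B)$, as does $f$. It may contain no qubit names and no linear free variables. Both kinds of function can be applied. The computations $\mathsf{coin}$ and $\mathsf{meas}\,V$ return bits, $\mathsf{new}$ returns a qubit, and $U\,V$ returns the qubits in $V$.

**Notation.** We write $\lambda^!x.P$ for $\mathsf{rec}\,f\,x.P$ with $f$ unused, and $\lambda^{(!)}$ for whichever abstraction the type requires. We use $P;Q$, conditionals, patterns in binders and nested computations as abbreviations. The computation $\Omega$ diverges.

A *term* is a closed computation without qubit names. A type or computation is *classical* if it involves neither qubits nor quantum operations. Numerals can be copied and discarded by recursion, and all partial recursive functions are definable classically.

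### 3.1 Operational semantics

A *configuration* $[\psi,P]$ is a closed computation together with a state of the qubits named in it, up to renaming. Reduction takes place in the evaluation contexts $E::=[\,]\mid\mathsf{let}\ x=E\ \mathsf{in}\ Q$. The main rules are
$$\begin{gathered}
\mathsf{let}\ x=\mathsf{ret}\,V\ \mathsf{in}\ Q\to Q[V/x],\qquad(\lambda x.P)\,V\to P[V/x],\\
(\mathsf{rec}\,f\,x.P)\,V\to P[V/x,\ \mathsf{rec}\,f\,x.P/f].
\end{gathered}$$
A match selects its branch, $\mathsf{coin}$ returns a uniform bit, and the quantum operations act on $\psi$ as in Section 2.1. Substitution, subject reduction and progress hold by the usual inductions, as in [13].

For a term $P$ of type $1$, let $\Pr(P)$ be the probability that it reaches $\mathsf{ret}\,()$. A *context* $\mathcal C$ is a term of type $1$ with any number of holes for terms of a type $A$. Contexts may use quantum operations. For terms $M,N:A$, define
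$$d(M,N)=\sup_{\mathcal C}\bigl|\Pr(\mathcal C[M])-\Pr(\mathcal C[N])\bigr|.$$
We write $M\simeq N$ when $d(M,N)=0$.

### 3.2 Sequential types

A closed value of classical type is a tree of constructors with functions at some of its leaves. We call these functions its *closures*. The number of linear closures is bounded by the *width* of the type:
$$\begin{gathered}
\mathrm{wd}(1)=\mathrm{wd}({!}(A\multimap B))=0,\qquad\mathrm{wd}(A\multimap B)=1,\\
\mathrm{wd}(A\otimes B)=\mathrm{wd}(A)+\mathrm{wd}(B),\qquad\mathrm{wd}(A\oplus B)=\max(\mathrm{wd}(A),\mathrm{wd}(B)).
\end{gathered}$$
The width of $A^\ell$ is $0$ if $\mathrm{wd}(A)=0$, and $\infty$ otherwise.

An occurrence of a subtype is *positive* if it lies in the domain of an even number of arrows, and *negative* otherwise. Values of positive type are supplied by the term, and values of negative type by its context.

**Definition 4.** A classical type is *sequential* if

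- **(S1)** every positive occurrence of a subtype has width at most $1$, and
- **(S2)** the domain of every negative arrow, linear or duplicable, has width $0$.

Condition (S1) prevents a term from handing out two linear closures at once. Condition (S2) prevents it from handing out one while it keeps a continuation.

**Example 5.** Call a classical type *intuitionistic* if all its arrows are duplicable. All widths are then zero, so the type is sequential. Let $F=\mathsf{bit}\multimap\mathsf{bit}$. The types
$$\mathsf{bit}\multimap F,\qquad F\otimes F\multimap\mathsf{bit},\qquad({!}F\multimap\mathsf{bit})\multimap\mathsf{bit}$$
are also sequential. The types $F\otimes F$ and $F^\ell$ violate (S1), and $(F\multimap\mathsf{bit})\multimap\mathsf{bit}$ violates (S2).

## 4 Compiling away the qubits

Fix a sequential type $A$ and a term $M:A$. No restriction is placed on the types used inside $M$. We first represent quantum states by numbers, then thread such a number through $M$, and finally hide it from the context.

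### 4.1 Histories

A *history* $\sigma$ is a finite list of instructions. An instruction creates a qubit, applies a gate of $M$ to given live qubits, or records the measurement of a live qubit with a given outcome. The qubit created by the $j$-th instruction has *index* $j$, and is *live* until measured.

Carrying out the instructions from the scalar $1$, without normalizing, gives a vector $\mathrm{vec}(\sigma)$ over the live qubits. We identify histories with numerals, and write $\varepsilon$ for the empty history.

**Lemma 6.** *There are closed classical functions $\mathrm{New}$, $\mathrm{Gate}_U$ and $\mathrm{Meas}$ with the following property. Given a history with nonzero vector and the indices of its operands, each terminates almost surely. It returns the result of the quantum operation (with qubits represented by indices) paired with the extended history, with exactly the probabilities of Section 2.1.*

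*Proof.* The first two only append an instruction. For $\mathrm{Meas}$, the probability $r$ of outcome $0$ is computable from the history and the index, being a quotient of computable reals with nonzero denominator.

We sample by lazy comparison, as in [8]. At stage $n$, the first $n$ coin tosses confine a uniform $u\in[0,1]$ to an interval of length $2^{-n}$. Compute a rational $r_n$ with $|r-r_n|\le2^{-n}$. Choose outcome $0$ if the interval lies strictly below $r_n-2^{-n}$, choose $1$ if it lies strictly above $r_n+2^{-n}$, and otherwise continue.

This stops whenever $u\ne r$, and chooses $0$ exactly when $u<r$. An outcome of probability zero is never chosen. ∎

### 4.2 Passing the history

Define $\mathsf{qubit}^\bullet=\mathsf{nat}$ and
$$(B\multimap C)^\bullet=B^\bullet\otimes\mathsf{nat}\multimap C^\bullet\otimes\mathsf{nat},$$
and let $(-)^\bullet$ commute with $!$ and the other type constructors. On values, it sends a qubit name to its index and commutes with constructors. The other clauses follow, where $s$ stands for the current history.

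$$\begin{aligned}
(\lambda x.P)^\bullet&=\lambda(x\otimes s).\,P^\bullet_s\\
(\mathsf{rec}\,f\,x.P)^\bullet&=\mathsf{rec}\,f\,(x\otimes s).\,P^\bullet_s\\
(\mathsf{ret}\,V)^\bullet_s&=\mathsf{ret}\,(V^\bullet\otimes s)\\
(\mathsf{let}\ x=P\ \mathsf{in}\ Q)^\bullet_s&=\mathsf{let}\ x\otimes s'=P^\bullet_s\ \mathsf{in}\ Q^\bullet_{s'}\\
(V\,W)^\bullet_s&=V^\bullet(W^\bullet\otimes s)\\
(\mathsf{match}\ V\ \mathsf{with}\ (p_i\Rightarrow P_i)_i)^\bullet_s&=\mathsf{match}\ V^\bullet\ \mathsf{with}\ (p_i\Rightarrow(P_i)^\bullet_s)_i\\
\mathsf{coin}^\bullet_s&=\mathsf{let}\ b=\mathsf{coin}\ \mathsf{in}\ \mathsf{ret}\,(b\otimes s)\\
\mathsf{new}^\bullet_s&=\mathrm{New}\ s\\
(U\,V)^\bullet_s&=\mathrm{Gate}_U(V^\bullet\otimes s)\\
(\mathsf{meas}\,V)^\bullet_s&=\mathrm{Meas}(V^\bullet\otimes s)
\end{aligned}$$

By induction, $\Gamma\vdash P:B$ implies $\Gamma^\bullet,s:\mathsf{nat}\vdash P^\bullet_s:B^\bullet\otimes\mathsf{nat}$. The translation is classical and commutes with substitution of values.

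### 4.3 Wrappers

For the occurrences $B$ of subtypes in $A$, we define classical computations of three kinds.

| Computation | Defined when | Variables | Result type |
|---|---|---|---|
| $\mathrm{In}_B(w)$ | $B$ negative | $w:B$ | $B^\bullet$ |
| $\mathrm{Out}_B(v)$ | $B$ positive, of width $0$ | $v:B^\bullet$ | $B$ |
| $\mathrm{Out}_B(v,s)$ | $B$ positive | $v:B^\bullet$, $s:\mathsf{nat}$ | $B$ |

The definition is by simultaneous induction on $B$, and uses the abbreviations
$$\begin{aligned}
\mathrm{Run}_C(P)&=\mathsf{let}\ y\otimes s'=P\ \mathsf{in}\ \mathrm{Out}_C(y,s'),\\
\mathrm{Call}_C(P,s)&=\mathsf{let}\ r=P\ \mathsf{in}\ \mathsf{let}\ y=\mathrm{In}_C(r)\ \mathsf{in}\ \mathsf{ret}\,(y\otimes s).
\end{aligned}$$

Each wrapper takes its argument apart, by recursion in the case of a list, and rebuilds it with every closure replaced. For an arrow with domain $B$ and codomain $C$, the replacements are
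$$\begin{aligned}
\mathrm{Imp}(w)&=\lambda^{(!)}(x\otimes s).\ \mathsf{let}\ u=\mathrm{Out}_B(x)\ \mathsf{in}\ \mathrm{Call}_C(w\,u,s),\\
\mathrm{Exp}(v,s)&=\lambda u.\ \mathsf{let}\ x=\mathrm{In}_B(u)\ \mathsf{in}\ \mathrm{Run}_C(v\,(x\otimes s)),\\
\mathrm{Exp}^!(v)&=\lambda^!u.\ \mathsf{let}\ x=\mathrm{In}_B(u)\ \mathsf{in}\ \mathrm{Run}_C(v\,(x\otimes\varepsilon)).
\end{aligned}$$
The first is used at negative arrows, the second at positive linear arrows, and the third at positive duplicable arrows. Condition (S2) ensures that $\mathrm{Out}_B(x)$ is defined in the first line.

It remains to say where $\mathrm{Out}_B(v,s)$ sends $s$. At width $0$ it discards $s$ and runs $\mathrm{Out}_B(v)$. Otherwise $B$ has width $1$, by (S1), and is not a list type. At a tensor, $s$ goes to the unique factor of width $1$. At a sum, it goes to the branch that is present.

All these computations are well typed. In particular, each duplicable abstraction has only duplicable free variables. The compiled term is
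$$M^{\mathrm{cl}}=\mathrm{Run}_A(M^\bullet_\varepsilon):A.$$

## 5 Correctness

We introduce an intermediate machine in which the code of $M$ is separated from the code of the context by explicit boundaries. Erasing the boundaries gives the run of $\mathcal C[M]$. Implementing them by wrappers gives the run of $\mathcal C[M^{\mathrm{cl}}]$.

**Definition 7.** *Outer* and *inner* syntax are two copies of the calculus, the inner one using only the gates of $M$. They are linked by the following *boundaries*, where $\rho$ ranges over register identifiers.

- Outer computations: $\mathsf{run}(M)$, and $\langle\rho;P\rangle$ with $P$ inner.
- Outer values: $\mathsf{exp}(\rho;V)$ with $V$ an inner linear closure, and $\mathsf{exp}(V)$ with $V$ an inner duplicable closure.
- Inner computations: $\lceil P\rceil$ with $P$ outer.
- Inner values: $\mathsf{imp}(W)$ with $W$ an outer closure.

The contents of a boundary have no free variables. A boundary has the type of its contents, and is tacitly annotated with an occurrence of that type in $A$. This occurrence is positive for outer boundaries and negative for inner ones. Boundary values count as closures.

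For a closed outer value $W$, obtain $\mathsf{in}(W)$ by putting $\mathsf{imp}$ around each of its closures. For a closed inner value $V$ of positive type, obtain $\mathsf{out}(\rho,V)$ by putting $\mathsf{exp}(-)$ around each duplicable closure, and $\mathsf{exp}(\rho;-)$ around the linear closure if there is one. At width $0$ we write $\mathsf{out}(V)$.

A *split configuration* $[\psi,\Sigma,P]$ has an outer computation $P:1$, a state $\psi$, and a finite map $\Sigma$ from identifiers to histories with nonzero vectors. The qubits of $\psi$ and the live qubits of the histories carry distinct names. Evaluation contexts are
$$E::=[\,]\mid\mathsf{let}\ x=E\ \mathsf{in}\ Q\mid\langle\rho;D\rangle,\qquad D::=[\,]\mid\mathsf{let}\ x=D\ \mathsf{in}\ Q\mid\lceil E\rceil.$$

The *ordinary* rules are those of Section 3.1. An outer quantum operation acts on $\psi$. An inner one extends the history of the nearest enclosing $\langle\rho;-\rangle$, with probabilities computed from its vector. The *boundary* rules are:

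$$\begin{aligned}
\text{(B1)}&&\mathsf{run}(M)&\to\langle\rho;M\rangle\\
\text{(B2)}&&\mathsf{exp}(V)\,W&\to\langle\rho;V\,\mathsf{in}(W)\rangle\\
\text{(B3)}&&\mathsf{exp}(\rho;V)\,W&\to\langle\rho;V\,\mathsf{in}(W)\rangle\\
\text{(B4)}&&\mathsf{imp}(W)\,V&\to\lceil W\,\mathsf{out}(V)\rceil\\
\text{(B5)}&&\langle\rho;\mathsf{ret}\,V\rangle&\to\mathsf{ret}\,\mathsf{out}(\rho,V)\\
\text{(B6)}&&\lceil\mathsf{ret}\,W\rceil&\to\mathsf{ret}\,\mathsf{in}(W)
\end{aligned}$$

In (B1) and (B2), $\rho$ is fresh and has history $\varepsilon$. In (B5), $\rho$ is deleted from $\Sigma$ if $V$ has no linear closure.

**Definition 8.** A split configuration is *well formed* if the following hold.

1. $P$ is well typed when all its qubit names and register identifiers are treated as linear constants, each used exactly once. An identifier is used by $\langle\rho;-\rangle$ or by $\mathsf{exp}(\rho;-)$. In particular, a duplicable closure contains no such constants at any depth.
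2. A name belongs to $\Sigma(\rho)$ if its nearest enclosing boundary is $\langle\rho;-\rangle$ or $\mathsf{exp}(\rho;-)$. It belongs to $\psi$ if that boundary is $\lceil-\rceil$ or $\mathsf{imp}$, or if there is none.

**Lemma 9.** *Reduction preserves well-formedness. A well-formed configuration is final or has a unique redex in evaluation position. A register deleted by (B5) has no live qubits.*

*Proof.* For ordinary steps, typing is preserved by the usual substitution argument. Substitution never enters a boundary, because its contents are closed. So no name changes its nearest boundary. The operands of a quantum operation belong, by condition 2, to the state on which it acts.

Rule (B1) moves no constants. In (B2), (B3) and (B6), the value $W$ has a classical type, so all its constants lie inside its closures. These are wrapped in $\mathsf{imp}$, and every name keeps its owner.

In (B4), the type of $V$ has width $0$ by (S2). Thus $V$ consists of constructors and duplicable closures, and contains no constants.

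In (B5), the identifier $\rho$ occurs nowhere else, since it is linear and this occurrence is not inside a match. Hence every live name of $\rho$ occurs in $V$. By (S1), $V$ has at most one linear closure, and this contains all the constants of $V$. If it exists, it receives $\rho$ and ownership is preserved. If it does not, $\rho$ has no live names.

Finally, a closed value of arrow type is an abstraction or a boundary value of the appropriate sort, and there is an application rule for each. Progress and uniqueness follow by induction on $P$. ∎

**Lemma 10.** *Every sequence of boundary steps is finite.*

*Proof.* After (B2), (B3) or (B4), the next redex is an application whose function is a proper subterm of the previous one. After (B5) or (B6), there is one boundary fewer around the point of evaluation, and the next boundary step can only be (B5) or (B6). The same is true of the next boundary step after (B1), as $M$ contains no boundaries. ∎

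Let $X$ be the Markov chain of reachable well-formed configurations to which no boundary rule applies. A transition consists of one ordinary step and all the boundary steps that follow it.

The *erasure* $e(x)$ of $x=[\psi,\Sigma,P]$ deletes all boundaries from $P$, keeping their contents, and has state $\psi\otimes\bigotimes_\rho\mathrm{vec}(\Sigma(\rho))$.

**Lemma 11.** *Boundary steps do not change the erasure, and $\Pr(e(x))=\Pr(x)$ for $x\in X$.*

*Proof.* The two sides of each boundary rule erase to the same computation. Creating or deleting a register changes the state by a nonzero scalar, by Lemma 9.

Erasure commutes with substitution and preserves evaluation contexts. Hence an ordinary redex of $x$ becomes the redex of $e(x)$. A quantum operation involves a single factor of the erased state, so it has the same effect and probabilities on both sides. Lemma 3 applies, with paths of length one. ∎

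The *implementation* of $x$ is $x^\circ=[\psi,P^\circ]$. Here $(-)^\circ$ commutes with the ordinary outer syntax, $(-)^\bullet$ translates the ordinary inner syntax, and
$$\begin{aligned}
\mathsf{run}(M)^\circ&=M^{\mathrm{cl}},&\langle\rho;P\rangle^\circ&=\mathrm{Run}(P^\bullet_{\Sigma(\rho)}),\\
\mathsf{exp}(V)^\circ&=\mathrm{Exp}^!(V^\bullet),&\mathsf{exp}(\rho;V)^\circ&=\mathrm{Exp}(V^\bullet,\Sigma(\rho)),\\
\mathsf{imp}(W)^\bullet&=\mathrm{Imp}(W^\circ),&\lceil P\rceil^\bullet_s&=\mathrm{Call}(P^\circ,s).
\end{aligned}$$

**Lemma 12.** *If $x\to x'$ is a boundary step, then $x^\circ$ reduces deterministically to $x'^\circ$ in zero or more steps. Moreover, $\Pr(x^\circ)=\Pr(x)$ for $x\in X$.*

*Proof.* The translation of $\mathsf{let}$, and the abbreviations $\mathrm{Run}$ and $\mathrm{Call}$, all put their first computation in evaluation position. By induction, an evaluation context $E$ therefore gives an ordinary evaluation context $E^\circ$ such that
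$$E[P]^\circ=E^\circ[P^\circ]\qquad\text{or}\qquad E[P]^\circ=E^\circ[P^\bullet_{\Sigma(\rho)}],$$
according as the hole is outer, or inner with nearest register $\rho$. In the second case $E^\circ$ does not depend on the history $\Sigma(\rho)$, because $\rho$ occurs only once. Indices of existing qubits never change. It is thus enough to examine redexes.

By induction on the constructors of a value, the wrappers reduce deterministically as follows:
$$\begin{gathered}
\mathrm{In}(W^\circ)\to^*\mathsf{ret}\,\mathsf{in}(W)^\bullet,\qquad\mathrm{Out}(V^\bullet)\to^*\mathsf{ret}\,\mathsf{out}(V)^\circ,\\
\mathrm{Out}(V^\bullet,\Sigma(\rho))\to^*\mathsf{ret}\,\mathsf{out}(\rho,V)^\circ.
\end{gathered}$$
Put $\sigma=\Sigma(\rho)$. The two sides of (B1) have the same implementation. Rules (B3) to (B6) become
$$\begin{aligned}
\mathrm{Exp}(V^\bullet,\sigma)\,W^\circ&\to^*\mathrm{Run}\bigl(V^\bullet(\mathsf{in}(W)^\bullet\otimes\sigma)\bigr),\\
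\mathrm{Imp}(W^\circ)(V^\bullet\otimes\sigma)&\to^*\mathrm{Call}\bigl(W^\circ\,\mathsf{out}(V)^\circ,\sigma\bigr),\\
\mathrm{Run}\bigl(\mathsf{ret}\,(V^\bullet\otimes\sigma)\bigr)&\to^*\mathsf{ret}\,\mathsf{out}(\rho,V)^\circ,\\
\mathrm{Call}(\mathsf{ret}\,W^\circ,\sigma)&\to^*\mathsf{ret}\,(\mathsf{in}(W)^\bullet\otimes\sigma).
\end{aligned}$$
Each right-hand side implements the corresponding reduct. Rule (B2) is the first line with $\mathrm{Exp}^!(V^\bullet)$ and $\sigma=\varepsilon$. This proves the first claim.

An ordinary outer step is matched by the same step. An inner step for $\mathsf{let}$, application, match or $\mathsf{coin}$ is matched by one or two steps, since the translation commutes with substitution. An inner quantum operation is matched, by Lemma 6, by an almost surely finite nonempty reduction with the correct distribution. Appending the deterministic paths for the subsequent boundary steps gives the hypothesis of Lemma 3. ∎

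**Theorem 13.** *For every sequential type $A$ and every term $M:A$, the classical term $M^{\mathrm{cl}}$ satisfies $M\simeq M^{\mathrm{cl}}$. It is computable from $M$ and from algorithms for the entries of its gates.*

*Proof.* Given a context $\mathcal C$, the configuration $x_0=[1,\emptyset,\mathcal C[\mathsf{run}(M)]]$ is well formed. Its erasure is $\mathcal C[M]$ and its implementation is $\mathcal C[M^{\mathrm{cl}}]$. By Lemma 10, it reaches some $x\in X$ by boundary steps. Lemmas 11 and 12 give
$$\Pr(\mathcal C[M])=\Pr(e(x))=\Pr(x)=\Pr(x^\circ)=\Pr(\mathcal C[M^{\mathrm{cl}}]).$$
The construction in Section 4 is effective. ∎

**Corollary 14.** *At an intuitionistic type $A$, quantum and classical terms define the same behaviours. Moreover, every quantum test of type ${!}(1\multimap A)\multimap1$ is equivalent to a classical test.*

*Proof.* Both $A$ and ${!}(1\multimap A)\multimap1$ are sequential. ∎

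## 6 The non-sequential types

Call a type *plain* if it is built from $\mathsf{bit}$ and $\mathsf{nat}$ using $\otimes$, $\oplus$, lists and the two arrows. We show that every failure of sequentiality in a plain type can host a Bell experiment.

We first need to send bits through arbitrary plain types. Define closed values $e^0_B,e^1_B:B$ and a computation $\mathrm{dec}_B(x):\mathsf{bit}$ by induction on $B$. We write $\mathrm{drop}(x)$ for decoding $x$ and discarding the result.

| Type | $e^b$ | Decoding |
|---|---|---|
| $\mathsf{bit}$, $\mathsf{nat}$ | $b$ | test for zero |
| $B\otimes C$ | $e^b_B\otimes e^0_C$ | drop the second component, decode the first |
| $B\oplus C$ | $\mathsf{inl}\,e^b_B$ | decode the branch present |
| $B^\ell$ | $e^b_B{::}\mathsf{nil}$ | drop the entries of the tail and decode the head; $0$ on $\mathsf{nil}$ |
| either arrow from $B$ to $C$ | $\lambda^{(!)}x.\,\mathrm{drop}(x);\mathsf{ret}\,e^b_C$ | apply to $e^0_B$, decode the result |

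All of these are classical and deterministic, and $\mathrm{dec}_B(e^b_B)\to^*\mathsf{ret}\,b$. When $b$ is a variable, the use of $e^b$ abbreviates a match on it.

Write $B\lhd B'$ if there are deterministic classical computations $\iota(x):B'$ and $\pi(z):B$ such that running $\iota$ and then $\pi$ returns every closed value of type $B$ unchanged. This relation is reflexive, transitive and compatible with $\otimes$.

By padding with $e^0$ and dropping unwanted components, each factor of a tensor and each summand of a sum is $\lhd$ the whole. Likewise $B\lhd B^\ell$ and $B\otimes B\lhd B^\ell$. Induction on a plain type $B$ now gives linear arrow types $F,F'$ with
$$F\lhd B\ \text{ if }\mathrm{wd}(B)\ge1,\qquad F\otimes F'\lhd B\ \text{ if }\mathrm{wd}(B)\ge2.\tag{$*$}$$

For a plain $F=B\multimap C$, put
$$\begin{aligned}
\mathrm{alice}_F(q)&=\lambda u.\ \mathsf{let}\ x=\mathrm{dec}_B(u)\ \mathsf{in}\ \mathsf{let}\ a=\mathrm{Alice}_x(q)\ \mathsf{in}\ \mathsf{ret}\,e^a_C,\\
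\mathrm{ask}_F(f,x)&=\mathrm{dec}_C(f\,e^x_B),
\end{aligned}$$
and define $\mathrm{bob}_F(q')$ in the same way as $\mathrm{alice}_F(q)$. For $t\in\{0,1/32\}$, let $\mathrm{Pass}_t$ be a classical term of type $1$ that terminates with probability $t$. For bits $x,a,y$, define the *probe*
$$K^t_{x,a,y}=\lambda^!f.\ \mathrm{Pass}_t;\ \mathsf{if}\ \mathrm{ask}_F(f,x)=a\ \mathsf{then}\ \mathsf{ret}\,y\ \mathsf{else}\ \Omega$$
of type ${!}(F\multimap\mathsf{bit})$. It reveals Bob's setting only after Alice's closure has been run.

**Definition 15.** An *experiment* at a plain type $B$ consists of a sign, a plain linear arrow type $F$, a *provider* $P:B$, and a *consumer* $z:B\vdash Q:\mathsf{bit}$.

The *tester* is $Q$ if the sign is positive, and $P$ if it is negative. It must be classical, and may use one further variable $h:{!}(F\multimap\mathsf{bit})$. Neither computation has any other free variables or qubit names.

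We require that $(\mathsf{let}\ z=P\ \mathsf{in}\ Q)[K^t_{x,a,y}/h]$ return $b$ with probability $t\,p(a,b|x,y)$, for all $t,x,a,y,b$, where $p$ is as in Example 2.

**Lemma 16.** *Every plain type that is not sequential has a positive experiment.*

*Proof.* There are two basic experiments. At $F\otimes F'$, a positive one is
$$\begin{aligned}
P&=\mathsf{let}\ q\otimes q'=\mathrm{EPR}\ \mathsf{in}\ \mathsf{ret}\,(\mathrm{alice}_F(q)\otimes\mathrm{bob}_{F'}(q')),\\
Q&=\mathsf{match}\ z\ \mathsf{with}\ f\otimes g\Rightarrow\mathsf{let}\ y=h\,f\ \mathsf{in}\ \mathrm{ask}_{F'}(g,y).
\end{aligned}$$
At either arrow from $B$ to $C$, where $F\lhd B$, a negative one is
$$\begin{aligned}
P&=\mathsf{ret}\,\lambda^{(!)}u.\ \mathsf{let}\ y=h(\pi(u))\ \mathsf{in}\ \mathsf{ret}\,e^y_C,\\
Q&=\mathsf{let}\ q\otimes q'=\mathrm{EPR}\ \mathsf{in}\ \mathsf{let}\ y=\mathrm{dec}_C\bigl(z\,(\iota(\mathrm{alice}_F(q)))\bigr)\ \mathsf{in}\ \mathrm{Bob}_y(q').
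\end{aligned}$$
Each runs $\mathrm{Pass}_t$ once, checks that Alice's outcome on $x$ is $a$, and returns Bob's outcome on $y$. So each has the required probabilities.

Next, an experiment $(P,Q)$ can be moved outwards in three ways.

1. If it is at $B\lhd B'$, then $\iota(P)$ and $\mathsf{let}\ v=\pi(z)\ \mathsf{in}\ Q[v/z]$ form an experiment at $B'$ of the same sign.
2. If it is at $C$, then $\mathsf{ret}\,\lambda^{(!)}u.\,\mathrm{drop}(u);P$ and $\mathsf{let}\ v=z\,e^0_B\ \mathsf{in}\ Q[v/z]$ form one of the same sign at either arrow from $B$ to $C$.
3. If it is at $B$, then $\mathsf{ret}\,\lambda^{(!)}v.\,\mathsf{let}\ b=Q[v/z]\ \mathsf{in}\ \mathsf{ret}\,e^b_C$ and $\mathrm{dec}_C(z\,P)$ form one of the opposite sign at either arrow from $B$ to $C$.

In each case the new program runs $P$ and then $Q$, once each, and returns the same bit. The additional steps are deterministic and terminate. The duplicable abstractions are legal, since their only possible free variable is $h$. In case 3, provider and consumer exchange places and the sign changes, so the tester remains classical.

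If (S1) fails, then $(*)$, the first basic experiment and case 1 give a positive experiment at the offending occurrence. If (S2) fails, then $(*)$ and the second basic experiment give a negative one. Cases 1 to 3 carry it to the whole type, where its sign is positive. ∎

**Theorem 17.** *Let $A$ be plain and not sequential. There is a term $M:A$, using only $H$, $T$ and controlled-not gates on one pair of qubits, such that $d(M,N)>3\cdot10^{-4}$ for every classical term $N:A$. Classical contexts suffice to witness this.*

*Proof.* Take the experiment $(P,Q)$ of Lemma 16 and let $M=P$. Consider the classical contexts
$$\mathcal C^t_{x,a,y,b}=\mathsf{let}\ z=[\,]\ \mathsf{in}\ \mathsf{if}\ Q[K^t_{x,a,y}/h]=b\ \mathsf{then}\ \mathsf{ret}\,()\ \mathsf{else}\ \Omega.$$
With $M$ in the hole, the termination probability is $t\,p(a,b|x,y)$.

Let $N$ be classical. Run $\mathsf{let}\ z=N\ \mathsf{in}\ Q$ with $h$ as an inert constant, stopping if $h$ is applied in evaluation position. Define the following probabilities:

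- $p_0(b)$, that this run returns $b$;
- $\mu(E,V)$, that it stops at $E[h\,V]$;
- $\alpha_V(a|x)$, that $\mathrm{ask}_F(V,x)$ returns $a$ without applying $h$;
- $\beta_E(b|y)$, that $E[\mathsf{ret}\,y]$ returns $b$ without applying $h$.

These depend only on the displayed arguments. Put
$$p_1(a,b|x,y)=\sum_{E,V}\mu(E,V)\,\alpha_V(a|x)\,\beta_E(b|y).$$
Since $\mu$ has total mass at most one, Lemma 1 gives $\mathrm{val}(p_1)\le3/4$.

Now sort the terminating runs of $\mathcal C^t_{x,a,y,b}[N]$ by the number of calls to the probe. Runs with no call contribute $p_0(b)$.

A run with exactly one call reaches some $E[h\,V]$, passes $\mathrm{Pass}_t$, obtains $a$ from $V$, and continues from $E[\mathsf{ret}\,y]$. A classical configuration has no store, so the evaluation of $V$ leaves no trace in this continuation. These runs therefore contribute $t\,p_1(a,b|x,y)$.

A terminating run with at least two calls passes its first two executions of $\mathrm{Pass}_t$, so such runs contribute at most $t^2$. Thus
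$$\Pr(\mathcal C^t_{x,a,y,b}[N])=p_0(b)+t\,p_1(a,b|x,y)+r,\qquad0\le r\le t^2.$$

Let $\delta$ be the largest difference between $M$ and $N$ in these contexts. Taking $t=0$ gives $p_0(b)\le\delta$. Taking $t=1/32$ then gives
$$t\,p(a,b|x,y)\le2\delta+t^2+t\,p_1(a,b|x,y).$$
Apply $\mathrm{val}$, which doubles constants. By Example 2,
$$t\,\frac{\sqrt2-1}{4}\le4\delta+2t^2.$$
With $t=1/32$, this yields $\delta>3\cdot10^{-4}$. ∎

The proof never uses the computability of $N$. The bound also holds if classical terms are given coins of arbitrary real bias and arbitrary functions $\mathbb N\to\mathbb N$ as primitives.

**Corollary 18.** *For a plain type $A$, the following are equivalent:*

1. *$A$ is sequential;*
2. *every term of type $A$ is contextually equivalent to a classical term;*
3. *every term of type $A$ is within distance $3\cdot10^{-4}$ of a classical term.*

*Proof.* Theorem 13 gives (1) ⇒ (2), and (2) ⇒ (3) is immediate. Theorem 17 gives (3) ⇒ (1). ∎

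## 7 Conclusion

Over bits and natural numbers, whether quantum computation adds behaviours at a higher type can be read off from the type. If the type lets a program split into two parts that can both hold qubits, a single entangled pair gives something that classical programs cannot approximate. Otherwise an exact classical replacement exists, however the program uses recursion, entanglement and higher-order functions internally. This is a statement about computability, and the compiled term may be exponentially slower.

The positive theorem holds for all sequential types, but the converse is proved only for plain ones. Other uses of the unit type can leave a closure with no setting to choose, as in $(1\multimap\mathsf{bit})\otimes(1\multimap\mathsf{bit})$. Our Bell test does not apply there, and we leave the classification of such types open.
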